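\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Anderson localisation up to the percolation threshold\\for Euclidean random Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
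We consider the Laplacian on a Poisson process in $\R^d$ in which every pair of points is joined by the conductance $e^{-\beta|x-y|}$, in the low density regime of large $\beta$. Let $r_c$ be the critical distance of continuum percolation. For every $r<r_c$, we prove that the spectrum above $e^{-\beta r}$ is pure point with exponentially decaying eigenfunctions, and that dynamical localisation holds uniformly in large $\beta$. The threshold is sharp, in that the localisation length is at least exponentially large in $\beta$ in every window of exponents beyond $r_c$. We also identify the limiting density of states.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Euclidean random matrix is one whose entries are determined by the distances between randomly placed points. Such matrices were put forward in \cite{MPZ} as models of amorphous media, in which there is no lattice and all of the disorder is geometric. A basic example is the Laplacian with exponentially decaying conductances, which describes both hopping between impurities and the vibrations of a random network of springs. For this example, Amir, Oreg and Imry \cite{AOI} argued that at low density the modes are localised, and that the density of states behaves like the reciprocal of the eigenvalue, up to logarithmic corrections. Amir, Krich, Vitelli, Oreg and Imry \cite{AKVOI} then predicted that, above two dimensions, localisation persists down to an exponentially small critical frequency set by percolation, and no further. The present article proves the localisation part of this prediction in every dimension, and shows that the localisation length changes its order of magnitude exactly at the percolation threshold.

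Rigorous work on Euclidean random matrices has mostly concerned the distribution of eigenvalues, see \cite{Bor}, for example. Localisation is known for lattice operators with random coefficients \cite{AM,FK,KN}, and for Schr\"odinger operators whose potential is generated by randomly placed impurities \cite{GHK,KLNS}. These results do not apply here, since the model has neither independent couplings nor a deterministic kinetic term. We are not aware of an earlier proof of localisation for it, in any part of the spectrum, when $d\geq2$.

Let us define the model. Let $\omega$ be a Poisson process of unit intensity on $\R^d$, $d\geq 1$, with law $\PP$, and write $\PP_0$ for the Palm law, under which a point is added at the origin. For $\beta\geq1$, set
\[c(x,y):=e^{-\beta|x-y|},\qquad (Hf)(x):=\sum_{y\in\omega}c(x,y)\left(f(x)-f(y)\right),\qquad x,y\in\omega,\]
where $|\cdot|$ is the Euclidean norm. By scaling, this is equivalent to using the conductances $e^{-|x-y|}$ at intensity $\beta^{-d}$. Almost surely, $H$ maps finitely supported functions into $\ell^2(\omega)$, and we use the same letter for its Friedrichs extension. Its quadratic form is
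\[\cE(f):=\frac12\sum_{x,y\in\omega}c(x,y)\left(f(x)-f(y)\right)^2,\]
and the kernel $p_t(x,y):=\langle\delta_x,e^{-tH}\delta_y\rangle$ is symmetric and non-negative, with row sums at most one (see \cite{KL} for background). This is the transition kernel of the variable-speed Mott random walk without energy marks.

For $r>0$, let $\cG_r$ be the graph on $\omega$ in which $x$ and $y$ are adjacent if $|x-y|\leq r$. We call its components $r$-clusters, write $\cC_r(x)$ for the one containing $x$, and define
\[r_c:=\inf\left\{r:\:\PP_0(|\cC_r(0)|=\infty)>0\right\},\qquad \kappa(r):=\EE_0\left[|\cC_r(0)|^{-1}\right].\]
Thus $\kappa(r)$ is the number of finite clusters per unit volume. It is classical that $r_c\in(0,\infty)$ if $d\geq2$, and $r_c=\infty$ if $d=1$, see \cite{MR}. Our first result is elementary, and explains why the distance $r$ corresponds to the energy $e^{-\beta r}$. It is an infinite-volume counterpart of the eigenvalue asymptotics for finite Markov chains with exponentially small rates in \cite[Chapter 6]{FW}. Let $\Pi_r$ be the orthogonal projection onto those functions in $\ell^2(\omega)$ that are constant on each $r$-cluster.

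\begin{theorem}\label{thm:dos}
Fix $d\geq1$ and $r>0$. Let $g:[0,\infty)\to\R$ be a bounded Borel function that is continuous at zero, with $g(0)=1$ and $g(\lambda)\to0$ as $\lambda\to\infty$. Almost surely under both $\PP$ and $\PP_0$, the operators $g(e^{\beta r}H)$ converge strongly to $\Pi_r$ as $\beta\to\infty$. In particular,
\[\lim_{\beta\to\infty}\EE_0\left\langle\delta_0,\one_{[0,e^{-\beta r}]}(H)\delta_0\right\rangle=\lim_{\beta\to\infty}\EE_0\left[p_{e^{\beta r}}(0,0)\right]=\kappa(r).\]
\end{theorem}

\begin{rem}
The limiting density of states is thus a function of the logarithm of the energy, and the return probability relaxes on a logarithmic time scale, as predicted in \cite{AOI}. The closed formula proposed there amounts to $\kappa(r)=\exp(-v_dr^d/2)$, where $v_d$ is the volume of the unit ball. This is exact for $d=1$, and correct to first order as $r\to0$ in every dimension. It is not exact for $d\geq2$, because then $\kappa(r)\sim\exp(-v_dr^d)$ as $r\to\infty$, by \cite{Pen91}.
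\end{rem}

Strong convergence gives no information about the spectral type at a fixed value of $\beta$, and this is the subject of our main result. For an interval $I$, define the eigenfunction correlator and its moments by
\[Q_I(x,y):=\sup_{|g|\leq\one_I}\left|\langle\delta_x,g(H)\delta_y\rangle\right|,\qquad M_p(I):=\EE_0\Big[\sum_{y\in\omega}|y|^pQ_I(0,y)\Big],\]
where the supremum is over Borel functions. The correlator bounds, uniformly in time, the kernels of $e^{-itH}\one_I(H)$ and $\cos(t\sqrt H)\one_I(H)$. The finiteness of $M_p(I)$ is therefore a strong form of dynamical localisation for both the Schr\"odinger and the wave equation, and $M_p(I)^{1/p}$ serves as a localisation length.

\begin{theorem}\label{thm:loc}
Fix $d\geq1$ and $r\in(0,r_c)$. There exist $\beta_0,\gamma\in(0,\infty)$ such that the following hold.\\
(a) For each $\beta\geq\beta_0$, $\PP$-a.s., the spectrum of $H$ in $[e^{-\beta r},\infty)$ is pure point, and each eigenfunction $\psi$ with eigenvalue in this interval satisfies $\sup_{x\in\omega}e^{\gamma|x|}|\psi(x)|<\infty$.\\
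(b) For each $p>0$,
\[\sup_{\beta\geq\beta_0}M_p\left([e^{-\beta r},\infty)\right)<\infty.\]
\end{theorem}

By Theorem~\ref{thm:dos}, the interval in question carries a proportion of the states that converges to $1-\kappa(r)$. The next result shows that $r_c$ cannot be replaced by a larger number in part (b). In fact, the bound fails in every window beyond $r_c$, including those that stay away from both the threshold and the bottom of the spectrum.

\begin{theorem}\label{thm:sharp}
Fix $d\geq2$ and $r_c<r_1<r_2$. For each $p>0$,
\[\liminf_{\beta\to\infty}\frac1\beta\log M_p\left([e^{-\beta r_2},e^{-\beta r_1}]\right)\geq\frac{p\,(r_2-r_c)}{2}.\]
\end{theorem}

We next describe the ideas behind the proofs. At energy $e^{-\beta r}$, an edge shorter than $r$ equilibrates almost instantly, whereas a longer one acts as a barrier. This is the principle of the critical path analysis of \cite{AHL}, which has been made rigorous for the diffusion constant of the Mott random walk in \cite{Fag,FM,FSS}. If $r<r_c$, then the barriers cut space into small pieces. We exploit this by a Combes--Thomas argument \cite{CT} with a weight that is constant on clusters, so that the large conductances never enter the error term. This gives decay of the Green function in boxes of moderate size, unless the energy is very close to an eigenvalue of the box.

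To exclude such resonances one needs a Wegner estimate \cite{Weg}, and the difficulty is that moving a single point increases some conductances and decreases others. We instead dilate the whole configuration in a box. This decreases all conductances at once, and hence moves every non-zero eigenvalue at a definite speed on the logarithmic scale. (A simultaneous rescaling of the random variables was used to prove a Wegner estimate for a lattice hopping model in \cite{KN}.) The resulting bound is uniform in both the energy and $\beta$. Larger boxes are then treated by a multiscale analysis in the tradition of \cite{vDK,FS}, which we carry out in full because the vertex set is random and the operator is unbounded and of infinite range.

As for Theorem~\ref{thm:sharp}, we show that for $s>r_c$ the random walk started in the infinite cluster travels a distance of about $e^{\beta(s-r_c)/2}$ in time $e^{\beta s}$. Heat kernels with different values of $s$ therefore live on different spatial scales. They cannot cancel in a linear combination, even one whose symbol is negligible outside the given window.

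We stress that Theorem~\ref{thm:sharp} does not establish the existence of extended states. That part of the prediction of \cite{AKVOI} remains open, as does its analogue for the Anderson model, and in our notation it can be formulated as follows.

\begin{conjecture}
If $d\geq3$ and $r>r_c$, then for all large $\beta$ the operator $H$ almost surely has absolutely continuous spectrum in $[0,e^{-\beta r}]$.
\end{conjecture}

The article has four further sections. Section~\ref{sec:env} collects the percolation estimates we need and proves the Wegner estimate. Section~\ref{sec:green} contains the Green function bounds for $r<r_c$, and Section~\ref{sec:heat} the heat kernel bounds used beyond $r_c$. The three theorems are deduced in Section~\ref{sec:proofs}, and a lemma on analytic functions is proved in the appendix. We write $\|x\|$ for the supremum norm of $x\in\R^d$, and use this norm for diameters of, and distances to, subsets of $\R^d$. For a set, $|\cdot|$ denotes cardinality or volume, as appropriate. Constants $c,C\in(0,\infty)$ may change from line to line and depend on $d$ and on the radii that have been fixed, but never on $\beta$, the energy or the length scale.

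\section{Clusters and resonances}\label{sec:env}

This section provides the two probabilistic inputs to our arguments. We call $\square_z:=z+[0,1)^d$, $z\in\Z^d$, a \emph{cell}. A \emph{box} is a product of non-empty intervals $[a_i,b_i)$ with integer endpoints, and an \emph{$L$-box} is a box whose sides have length at most $L$. We write $\omega_\Lambda:=\omega\cap\Lambda$, and will use without comment the Campbell--Mecke formula $\EE\sum_{x\in\omega_\Lambda}F(\omega-x)=|\Lambda|\,\EE_0[F(\omega)]$.

\subsection{Geometry of the clusters}

Let $D_r(x)$ be the diameter of $\cC_r(x)$. For $r<r_c$, it is known that
\begin{equation}\label{eq:sub}
\PP_0\left(D_r(0)>D\right)\leq Ce^{-cD},\qquad\forall D\geq0,
\end{equation}
see \cite[Chapter 3]{MR} or \cite[Section 10.1]{Pen}. (For $d=1$ this is elementary.) For $d\geq2$ and $r>r_c$, let $A_j$ be the event that the restriction of $\cG_r$ to $[-j,j]^d$ has a component of diameter at least $j$, and no other component of diameter greater than $j/2$. By \cite{PP} (see also \cite[Proposition 10.13]{Pen}),
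\begin{equation}\label{eq:super}
\PP(A_j^c)\leq Ce^{-cj},\qquad\forall j\geq1.
\end{equation}
In this case, let $\xi_z$ be the point closest in $\|\cdot\|$ to the centre of $\square_z$ among those whose $r$-cluster is infinite. Note that $\PP(\xi_0\in\square_0)>0$. We write $e_1$ for the first coordinate vector.

\begin{lemma}\label{lem:connect}
Suppose $d\geq2$ and $r>r_c$. Let $\varrho$ be the least integer such that $\xi_0$ and $\xi_{e_1}$ are joined by a path of $\cG_r$ inside $[-\varrho,\varrho)^d$. Then $\PP(\varrho>k)\leq Ce^{-ck}$ for all $k\geq1$.
\end{lemma}
\begin{proof}
Let $k$ be large, and suppose that $A_j$ holds for all integers $j\geq k$. The large component in $[-j,j]^d$ is then contained in that of the next cube, and so an infinite cluster meets $[-k,k]^d$. Hence $\|\xi_0\|,\|\xi_{e_1}\|\leq k+3$. The components of these two points in $[-3k,3k]^d$ have diameter at least $2k-3-r>3k/2$, and therefore coincide. Thus $\varrho\leq3k+1$, and the claim follows from \eqref{eq:super}.
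\end{proof}

\subsection{A Wegner estimate by dilation}

For a box $\Lambda$, let $H_\Lambda$ be the Laplacian of the finite network $\omega_\Lambda$, that is,
\[(H_\Lambda f)(x):=\sum_{y\in\omega_\Lambda}c(x,y)\left(f(x)-f(y)\right),\qquad x\in\omega_\Lambda,\]
and let $\sigma_\Lambda$ be its spectrum. Operators associated with disjoint boxes are independent.

\begin{proposition}\label{prop:wegner}
There exists $C$, depending only on $d$, such that the following hold for all $\beta\geq1$.
\begin{enumerate}
\item[(i)] For every $L$-box $\Lambda$, $E>0$ and $\delta\in(0,1/2]$,
\[\PP\left(\dist(E,\sigma_\Lambda)\leq\delta E\right)\leq CL^{2d}\delta^{1/2}.\]
\item[(ii)] For every pair of disjoint $L$-boxes $\Lambda,\Lambda'$ and $\delta\in(0,1/8]$,
\[\PP\left(\dist(E,\sigma_\Lambda)\leq\delta E\text{ and }\dist(E,\sigma_{\Lambda'})\leq\delta E\text{ for some }E>0\right)\leq CL^{3d}\delta^{1/2}.\]
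\end{enumerate}
\end{proposition}
\begin{proof}
For part (i), place the origin at the centre of $\Lambda$ and condition on $n:=|\omega_\Lambda|$. If $n\leq1$, then $\sigma_\Lambda\subseteq\{0\}$ and the event does not occur, so suppose $n\geq2$. The points $x_1,\dots,x_n$ are independent and uniform in $\Lambda$. Let $S\leq1$ be the least number such that the closure of $S\Lambda$ contains all of them, and put $y_i:=x_i/S$. By polar decomposition in the convex set $\Lambda^n\subseteq\R^{nd}$, the variable $S$ is independent of $(y_i)_{i\leq n}$ and has density $nd\,s^{nd-1}\leq nd$ on $[0,1]$.

Fix $(y_i)_{i\leq n}$ and set $\Delta:=\min_{i\neq j}|y_i-y_j|$. Let $\lambda_1(s)\leq\dots\leq\lambda_n(s)$ be the eigenvalues of the Laplacian with conductances $e^{-\beta s|y_i-y_j|}$. When $s$ is increased to $s'$, each conductance is multiplied by at most $e^{-(s'-s)\Delta}$. The min-max principle then gives
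\[\lambda_k(s')\leq e^{-(s'-s)\Delta}\lambda_k(s),\qquad k=1,\dots,n.\]
It follows that the set $\{s:|\lambda_k(s)-E|\leq\delta E\}$ has diameter at most $\Delta^{-1}\log\frac{1+\delta}{1-\delta}\leq4\delta/\Delta$. Summing over $k$, the conditional probability of the event in (i) is at most $4dn^2\delta/\Delta$. Moreover, $\Delta\geq\min_{i\neq j}|x_i-x_j|$, and so $\PP(n\geq 2,\,\Delta\leq\delta^{1/2})\leq v_d|\Lambda|\delta^{d/2}$. Altogether,
\[\PP\left(\dist(E,\sigma_\Lambda)\leq\delta E\right)\leq4d\,\EE[n^2]\,\delta^{1/2}+v_d|\Lambda|\delta^{d/2}\leq CL^{2d}\delta^{1/2}.\]

On the event in (ii), there is a $\lambda\in\sigma_\Lambda$ with $\lambda\geq E/2>0$ and $\dist(\lambda,\sigma_{\Lambda'})\leq2\delta E\leq4\delta\lambda$. We condition on $\omega_\Lambda$, and apply part (i) to $\Lambda'$ at each of the at most $|\omega_\Lambda|$ positive eigenvalues of $H_\Lambda$.
\end{proof}

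\section{Green function estimates}\label{sec:green}

Throughout this section, we fix $0<r<r'<r_c$ and set
\[E_0:=e^{-\beta r},\qquad\eps:=\frac{r'-r}{4},\qquad m_0:=\min\left\{\frac12,\frac{\eps}{1+r'}\right\}.\]
We will also use two functions that decay faster than any power of $L$, namely
\[\pi(L):=\exp\left(-(\log L)^{3/2}\right),\qquad\eta(L):=\exp\left(-(\log L)^{5/4}\right).\]
For $E\notin\sigma_\Lambda$, let $G_\Lambda(x,y)=G_\Lambda(x,y;E)$ be the kernel of $(H_\Lambda-E)^{-1}$.

\begin{definition}
A box $\Lambda$ is $(s,m)$-good at $E$ if $E\notin\sigma_\Lambda$ and
\[|G_\Lambda(x,y;E)|\leq e^{s-m\|x-y\|},\qquad\forall x,y\in\omega_\Lambda.\]
It is $L$-insulating at $E$ if it is $(mL/8,m)$-good at $E$ for some $m\in[m_0,\beta]$.
\end{definition}

Our goal is the following statement, in which a single event controls all energies.

\begin{theorem}\label{thm:twobox}
There exist $\beta_0,L_0<\infty$ such that the following holds for $\beta\geq\beta_0$ and $L\geq L_0$. For any two disjoint $L$-boxes, there is an event of probability at least $1-\eta(L)^{1/3}$ on which, for every $E\in[E_0,1/\eta(L)]$, at least one of the boxes is $L$-insulating at $E$.
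\end{theorem}

We will repeatedly use the following identity. Let $B$ be a box with $E\notin\sigma_B$, and let $\Lambda\supseteq B$ be a box or $\R^d$, where $H_{\R^d}:=H$ acts pointwise. If $(H_\Lambda-E)\psi=h$ on $\omega_B$, with absolutely convergent sums, then separating the edges that leave $B$ gives, for $x\in\omega_B$,
\begin{equation}\label{eq:res}
\psi(x)=\sum_{u\in\omega_B}G_B(x,u)h(u)-\sum_{u\in\omega_B}\sum_{v\in\omega_{\Lambda\setminus B}}G_B(x,u)c(u,v)\left(\psi(u)-\psi(v)\right).
\end{equation}
For $L\geq12$ and $z\in\Z^d$, we put $\Lambda_L(z):=z+[-\lfloor L/3\rfloor,\lfloor L/3\rfloor+1)^d$. This is an $L$-box whose complement is at distance at least $L/4$ from $\square_z$.

\subsection{Decay across barriers}

We begin with a deterministic estimate, which is where the separation of conductances is used.

\begin{lemma}\label{lem:start}
Let $e^{\eps\beta}\geq2$, $D\geq1$ and $E\geq E_0$. Suppose that a box $\Lambda$ satisfies
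\begin{equation}\label{eq:typical}
|\omega_\Lambda|\leq e^{\eps\beta},\qquad D_{r'}(x)\leq D\quad\text{for all }x\in\omega_\Lambda,
\end{equation}
and that $\dist(E,\sigma_\Lambda)\geq e^{-\eps\beta}E$. Then $\Lambda$ is $(\beta r',m)$-good at $E$, where $m:=\eps\beta/(D+r')$.
\end{lemma}
\begin{proof}
Note that $m\leq\beta$. Fix $y\in\omega_\Lambda$ and define $\varphi(u):=m\dist(y,\cC_{r'}(u))$. This function is constant on $r'$-clusters and satisfies
\[m(\|u-y\|-D)\leq\varphi(u)\leq m\|u-y\|,\qquad\forall u\in\omega_\Lambda.\]
The matrix $W:=e^{\varphi}H_\Lambda e^{-\varphi}-H_\Lambda$ has entries $-c(u,v)(e^{\varphi(u)-\varphi(v)}-1)$. These vanish if $|u-v|\leq r'$, and otherwise have modulus at most
\[e^{-\beta|u-v|+m(|u-v|+D)}\leq e^{-\beta r'+m(r'+D)}=e^{-\beta(r+3\eps)}.\]
The operator norm of $W$ is thus at most $e^{-\beta(r+2\eps)}\leq\frac12e^{-\beta(r+\eps)}$, while that of $(H_\Lambda-E)^{-1}$ is at most $e^{\beta(r+\eps)}$. Hence $e^{\varphi}(H_\Lambda-E)^{-1}e^{-\varphi}=(H_\Lambda-E+W)^{-1}$ has norm at most $2e^{\beta(r+\eps)}$. Since $\varphi(y)=0$ and $mD\leq\eps\beta$, we obtain
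\[|G_\Lambda(x,y)|\leq2e^{\beta(r+\eps)-\varphi(x)}\leq2e^{\beta(r+2\eps)-m\|x-y\|}\leq e^{\beta r'-m\|x-y\|}.\qedhere\]
\end{proof}

By Markov's inequality and \eqref{eq:sub}, every $L$-box satisfies
\begin{equation}\label{eq:typicalprob}
\PP\left(\text{\eqref{eq:typical} fails}\right)\leq L^d\left(e^{-\eps\beta}+Ce^{-cD}\right).
\end{equation}

\subsection{Induction on scales}

At a fixed $\beta$, a large enough box will contain clusters that are too big for Lemma~\ref{lem:start}. The next lemma shows that one defective region does little harm, provided there are no resonances.

\begin{lemma}\label{lem:step}
Let $\beta\geq4$, and let $\ell$ exceed a suitable absolute constant. Put $L:=\ell^{3/2}$ and $s:=\ell^{3/4}$, and suppose that $m\leq2$ and $m':=m-16\ell^{-1/4}\geq1$. Let $\Lambda$ be an $L$-box such that:
\begin{enumerate}
\item[(i)] $|\omega_\Lambda|\leq e^s$;
\item[(ii)] $\dist(E,\sigma_B)\geq e^{-s}$ for every box $B\subseteq\Lambda$;
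\item[(iii)] of any two disjoint $\ell$-boxes in $\Lambda$, at least one is $(s,m)$-good at $E$.
\end{enumerate}
Then $\Lambda$ is $(L^{3/4},m')$-good at $E$.
\end{lemma}
\begin{proof}
For $x\in\omega_\Lambda\cap\square_z$, let $B(x):=\Lambda\cap\Lambda_\ell(z)$. Call $x$ regular if this $\ell$-box is $(s,m)$-good, and singular otherwise. Let $o$ be a singular point, or any point of $\Lambda$ if there is none. By (iii), every singular point is within distance $2\ell$ of $o$.

Fix $y\in\omega_\Lambda$, put $\psi:=G_\Lambda(\cdot,y)$, and define
\[\varphi(u):=m'\min\left\{\|u-y\|,\ \|o-y\|+\|u-o\|-10\ell\right\}.\]
This function is $m'$-Lipschitz, and
\begin{equation}\label{eq:phi}
m'\left(\|u-y\|-10\ell\right)\leq\varphi(u)\leq m'\|u-y\|.
\end{equation}
Furthermore, the minimum is attained by the second expression whenever $\|u-o\|\leq5\ell$. Let $M:=\max_{u\in\omega_\Lambda}e^{\varphi(u)}|\psi(u)|$, and let $x$ attain this maximum. We will bound $M$ by applying \eqref{eq:res} with $h=\delta_y$, noting that the double sum there has at most $e^{2s}$ terms.

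Suppose first that $x$ is regular, and take $B=B(x)$. For $u,v$ as in \eqref{eq:res}, the quantity $T:=\|x-u\|+\|u-v\|$ is at least $\ell/4$. We have $|G_B(x,u)|c(u,v)\leq e^{s-mT}$, and both $\varphi(x)-\varphi(u)$ and $\varphi(x)-\varphi(v)$ are at most $m'T$. As $(m-m')T\geq4s$, it follows that
\[M\leq e^s+2e^{2s}e^{s-4s}M\leq e^s+M/2.\]

Suppose next that $x$ is singular. Let $B$ be the union of the cells of $\Lambda$ that meet the cube $\{u:\|u-o\|\leq4\ell\}$. This is a box that contains $x$ and lies within distance $5\ell$ of $o$. For $u,v$ as in \eqref{eq:res}, we have $\|u-o\|\geq4\ell-\|u-v\|$, and so
\[\varphi(x)-\varphi(u)=m'\left(\|x-o\|-\|u-o\|\right)\leq m'\left(\|u-v\|-2\ell\right).\]
Consequently, both $\varphi(x)-\varphi(u)$ and $\varphi(x)-\varphi(v)$ are at most $\beta\|u-v\|-2\ell$. By (ii), the entries of $G_B$ are bounded by $e^s$, and if $y\in B$, then $\varphi(x)\leq7m'\ell\leq14\ell$. Therefore
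\[M\leq e^{s+14\ell}+2e^{3s-2\ell}M\leq e^{s+14\ell}+M/2.\]

In either case $M\leq2e^{s+14\ell}$, and \eqref{eq:phi} yields $|G_\Lambda(u,y)|\leq2e^{s+34\ell-m'\|u-y\|}$ for all $u\in\omega_\Lambda$. Since $L^{3/4}=\ell^{9/8}$, this proves the claim for large $\ell$.
\end{proof}

\begin{proposition}\label{prop:fixed}
For all large $\beta$, all $L\geq\beta^2$, every $L$-box $\Lambda$ and every $E\geq E_0$,
\[\PP\left(\Lambda\text{ is not }(L^{3/4},1)\text{-good at }E\right)\leq\pi(L).\]
\end{proposition}
\begin{proof}
Define $m(L):=2$ for $L\in[\beta^2,\beta^3]$, and $m(\ell^{3/2}):=m(\ell)-16\ell^{-1/4}$ for $\ell>\beta^2$. The total decrease is at most $16\sum_{k\geq0}\beta^{-(3/2)^k/2}$, and so $m(L)\geq1$ for all $L$ when $\beta$ is large. We will show that an $L$-box fails to be $(L^{3/4},m(L))$-good with probability at most $\pi(L)$.

For $L\in[\beta^2,\beta^3]$, we apply Lemma~\ref{lem:start} with $D=\beta^{1/2}$. If $\beta$ is large, then $\eps\beta/(D+r')\geq2$ and $\beta r'\leq L^{3/4}$. By \eqref{eq:typicalprob} and Proposition~\ref{prop:wegner}(i), the probability of failure is at most
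\[C\beta^{6d}\left(e^{-\eps\beta/2}+e^{-c\sqrt\beta}\right)\leq\pi(\beta^3)\leq\pi(L).\]

Now let $L=\ell^{3/2}>\beta^3$, and assume the bound at scale $\ell$. We estimate the probability that one of the hypotheses of Lemma~\ref{lem:step} fails, with $m=m(\ell)$. For (i), it is at most $L^de^{-s}$. There are at most $L^{2d}$ boxes in $\Lambda$, and $e^{-s}\leq e^{-s/2}E$ because $s\geq\beta^{3/2}\geq2\beta r$. Proposition~\ref{prop:wegner}(i) thus bounds the probability for (ii) by $CL^{4d}e^{-s/4}$. By independence, that for (iii) is at most $L^{4d}\pi(\ell)^2$. Since $s=L^{1/2}$ and $2(2/3)^{3/2}>1.08$, the sum of these is at most
\[CL^{4d}e^{-\sqrt L/4}+L^{4d}\pi(L)^{1.08}\leq\pi(L),\]
provided that $\beta$, and hence $L$, is large. Every $L>\beta^3$ is reached from $[\beta^2,\beta^3]$ in finitely many such steps.
\end{proof}

\subsection{From one energy to all energies}

By Fubini's theorem, Proposition~\ref{prop:fixed} implies that a box is good outside a small set of energies. We will show that this set can only matter close to the spectrum of the box. Arguments of this type appear in \cite{Chu,ETV}. Here we use the analyticity of the resolvent in order to retain exponential decay.

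\begin{proof}[Proof of Theorem~\ref{thm:twobox}]
Suppose first that $L_0\leq L\leq\beta^2$, and take $D=L^{1/2}$. Consider the event that both boxes satisfy \eqref{eq:typical}, and that the event in Proposition~\ref{prop:wegner}(ii) does not occur for $\delta=e^{-\eps\beta}$. As $\beta\geq L^{1/2}$, its complement has probability at most $CL^{3d}e^{-c\sqrt L}\leq\eta(L)^{1/3}$. On this event, Lemma~\ref{lem:start} shows that for every $E\geq E_0$ one of the boxes is $(\beta r',m)$-good, where
\[\beta\geq m=\frac{\eps\beta}{L^{1/2}+r'}\geq\frac{m_0\beta}{L^{1/2}}\geq m_0.\]
If $L_0\geq(8r'/m_0)^2$, then $\beta r'\leq mL/8$, and so that box is $L$-insulating.

Suppose now that $L>\beta^2$, and write $\eta=\eta(L)$. For each of the two boxes $\Lambda$, let $\mathcal B_\Lambda$ be the set of $E\in[E_0,2/\eta]$ at which $\Lambda$ is not $(L^{3/4},1)$-good. Proposition~\ref{prop:fixed} gives
\[\EE\int_{\mathcal B_\Lambda}\frac{\dd E}{E}\leq\left(\beta r+\log(2/\eta)\right)\pi(L)\leq L\pi(L).\]
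Consider the event that this integral is at most $\eta/256$ for both boxes, and that the event in Proposition~\ref{prop:wegner}(ii) does not occur for $\delta=2\eta$. Its complement has probability at most $512L\pi(L)/\eta+CL^{3d}\eta^{1/2}\leq\eta^{1/3}$.

On this event, given $E\in[E_0,1/\eta]$, let $\Lambda$ be one of the two boxes for which $\dist(E,\sigma_\Lambda)>2\eta E$. For $x,y\in\omega_\Lambda$, the function
\[f(\zeta):=\eta E\,G_\Lambda\left(x,y;E(1+\eta\zeta)\right)\]
is analytic and bounded by one in the unit disc. The set of $\zeta\in[0,1/64]$ for which $E(1+\eta\zeta)\in\mathcal B_\Lambda$ has Lebesgue measure at most $(2/\eta)(\eta/256)=1/128$. For all other $\zeta\in[0,1/64]$, we have $|f(\zeta)|\leq\exp(L^{3/4}-\|x-y\|)$, because $\eta E\leq1$. Lemma~\ref{lem:small} therefore gives
\[|G_\Lambda(x,y;E)|\leq\frac{16e^{\beta r}}{\eta}\exp\left(\tfrac12L^{3/4}-\tfrac12\|x-y\|\right)\leq\exp\left(\tfrac1{16}L-\tfrac12\|x-y\|\right),\]
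where we used $\beta\leq L^{1/2}$ and took $L_0$ large. Thus $\Lambda$ is $L$-insulating at $E$, with $m=1/2$.
\end{proof}

\section{Heat kernel estimates}\label{sec:heat}

In this section, we suppose that $d\geq2$ and fix $0<r_-<r_c<r_+$. We show that, by time $t$, the heat kernel started in the infinite $r_+$-cluster has spread over a distance between $(te^{-\beta r_+})^{1/2}$ and $(te^{-\beta r_-})^{1/2}$. Asymptotics for the diffusion constant would not be enough for our purposes, since $t$ and $\beta$ will diverge together.

\subsection{Upper bound on the displacement}

As in \cite{FM}, the upper bound comes from a test function that is constant on subcritical clusters.

\begin{lemma}\label{lem:upper}
For all $t>0$ and $R\geq1$,
\[\EE_0\Big[1-\sum_{\|y\|\leq4R}p_t(0,y)\Big]\leq Ce^{-cR}+CR^{-2}te^{-\beta r_-}.\]
\end{lemma}
\begin{proof}
Write $D(x)=D_{r_-}(x)$, and define
\[f(x):=\min_{y\in\cC_{r_-}(x)}\min\left\{1,\left(3-\|y\|/R\right)_+\right\}.\]
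Then $f(x)=0$ if $\|x\|\geq3R$, and $f(x)=1$ if $\|x\|\leq R$ and $D(x)\leq R$. Moreover, $f(x)=f(y)$ if $|x-y|\leq r_-$, and in all cases $|f(x)-f(y)|\leq(|x-y|+D(x)+D(y))/R$. Hence
\[\EE[\cE(f)]\leq(6R)^dR^{-2}e^{-(\beta-1)r_-}\,\EE_0\sum_{y\in\omega}e^{-|y|}\left(|y|+D(0)+D(y)\right)^2.\]
The last expectation is finite by \eqref{eq:sub} and the Cauchy--Schwarz inequality, once we note that the Mecke formula gives $\EE_0\sum_ye^{-|y|}D(y)^2=\EE_0\sum_ye^{-|y|}D(0)^2$. On the other hand,
\begin{align*}
t\cE(f)\geq\langle f,(1-e^{-tH})f\rangle&=\frac12\sum_{x,y}p_t(x,y)\left(f(x)-f(y)\right)^2+\sum_xf(x)^2\Big(1-\sum_yp_t(x,y)\Big)\\
&\geq\sum_{x:f(x)=1}\Big(1-\sum_{y:f(y)>0}p_t(x,y)\Big)\\
&\geq\sum_{x:\|x\|\leq R}\one_{\{D(x)\leq R\}}\Big(1-\sum_{y:\|y-x\|\leq4R}p_t(x,y)\Big).
\end{align*}
The result follows on taking expectations, dividing by $(2R)^d$ and applying \eqref{eq:sub} again.
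\end{proof}

\subsection{Lower bound on the displacement}

Let $\xi_z$ and $\varrho$ be defined as in Section~\ref{sec:env}, for the radius $r_+$.

\begin{lemma}\label{lem:lower}
For all $t>0$ and all integers $R,K\geq1$,
\[\EE\sum_{\|y\|\leq R}p_t(\xi_0,y)\leq\frac1K+CKR\left(te^{-\beta r_+}\right)^{-1/2}.\]
\end{lemma}
\begin{proof}
For $v\in\Z^d$, let $B_v:=v+[-2R,2R)^d$, and define
\[f_v(x):=\sum_{y\in\omega_{B_v}}p_t(x,y),\qquad h(v):=\EE[f_v(\xi_0)].\]
The spectral theorem gives $\cE(f_v)\leq|\omega_{B_v}|/t$. Setting
\[T_z:=\sum_{v\in\Z^d}\ \sum_{x\in\omega\cap\square_z}\ \sum_{y\in\omega:|x-y|\leq r_+}\left(f_v(x)-f_v(y)\right)^2,\]
we deduce from stationarity that, for every $z\in\Z^d$,
\[\EE[T_z]=\EE\sum_{x,y\in\omega:|x-y|\leq r_+}\left(f_0(x)-f_0(y)\right)^2\leq\frac{2e^{\beta r_+}(4R)^d}{t}=:\tau.\]
Let $N_k$ be the number of points of $\omega$ in $[-k,k)^d$. The Cauchy--Schwarz inequality along a self-avoiding path from $\xi_0$ to $\xi_{e_1}$ shows that
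\[\sum_{v\in\Z^d}\left(f_v(\xi_0)-f_v(\xi_{e_1})\right)^2\leq N_\varrho\sum_{z\in\Z^d\cap[-\varrho,\varrho)^d}T_z.\]
Since $\EE[f_v(\xi_{e_1})]=h(v-e_1)$, Minkowski's inequality and Lemma~\ref{lem:connect} yield
\begin{equation}\label{eq:hgrad}
\|h-h(\cdot-e_1)\|_{\ell^2(\Z^d)}\leq\sum_{k\geq1}\EE\left[N_k\one_{\{\varrho=k\}}\right]^{1/2}\left((2k)^d\tau\right)^{1/2}\leq C\tau^{1/2}.
\end{equation}

Write $a$ for the expectation in the statement. If $\|v\|<R$, then $h(v)\geq a$. Also, the boxes $B_{v+4jRe_1}$, $j=1,\dots,K$, are disjoint, so that $\sum_{j=1}^Kh(v+4jRe_1)\leq1$. Thus
\[a-\frac1K\leq\frac1K\sum_{j=1}^K\left(h(v)-h(v+4jRe_1)\right)\]
for at least $R^d$ values of $v$. By \eqref{eq:hgrad} and the triangle inequality, the right-hand side has $\ell^2(\Z^d)$ norm at most $CKR\tau^{1/2}$. Dividing by $R^{d/2}$ completes the proof.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

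\subsection{Density of states}

\begin{proof}[Proof of Theorem~\ref{thm:dos}]
Almost surely, no two points are at distance exactly $r$. The range of $\Pi_r$ is the closed span of the indicators of the finite $r$-clusters, and its kernel is the closed span of the vectors $\delta_x-\delta_y$ with $|x-y|<r$. As $g$ is bounded, it is enough to check convergence on these two families.

If $\cC$ is a finite $r$-cluster, then by dominated convergence
\[e^{\beta r}\cE(\one_\cC)=\sum_{x\in\cC,\,y\notin\cC}e^{-\beta(|x-y|-r)}\to0.\]
The spectral measure of $e^{\beta r}H$ for the vector $\one_\cC$ therefore concentrates at zero, which gives $g(e^{\beta r}H)\one_\cC\to\one_\cC$. If $|x-y|<r$ and $K>0$, then $f:=\one_{[0,K]}(e^{\beta r}H)(\delta_x-\delta_y)$ satisfies
\[\|f\|_2^4=\left(f(x)-f(y)\right)^2\leq\frac{\cE(f)}{c(x,y)}\leq Ke^{-\beta(r-|x-y|)}\|f\|_2^2.\]
The spectral measure for $\delta_x-\delta_y$ thus escapes to infinity, and $g(e^{\beta r}H)(\delta_x-\delta_y)\to0$. The final claim follows by bounded convergence, since $\langle\delta_0,\Pi_r\delta_0\rangle=|\cC_r(0)|^{-1}$.
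\end{proof}

\subsection{Localisation}

We return to the notation of Section~\ref{sec:green}, and deduce Theorem~\ref{thm:loc} from Theorem~\ref{thm:twobox} along the lines of \cite{DS,vDK}. Define
\[w(x):=(1+\|x\|)^{d+1},\qquad Z:=\sum_{x\in\omega}\frac1{w(x)}.\]
By Campbell's theorem, $Z$ has finite moments of all orders. Since $c(x,y)\leq Cw(x)/w(y)$,
\begin{equation}\label{eq:row}
\|H\delta_x\|_2\leq\|H\delta_x\|_1\leq CZw(x).
\end{equation}
By a \emph{solution at energy $E$} we mean a function $\psi$ on $\omega$, bounded by a multiple of $w$, that satisfies $H\psi=E\psi$ pointwise.

\begin{lemma}\label{lem:screen}
Let $L\geq12$, and let $\Lambda$ be a box that is $L$-insulating at $E$. Suppose that $x\in\omega_\Lambda$ satisfies $\|x\|\leq2L$ and $\dist(x,\Lambda^c)\geq L/4$. Then every solution $\psi$ at energy $E$ with $|\psi|\leq w$ satisfies $|\psi(x)|\leq CZ^2e^{-m_0L/16}$.
\end{lemma}
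\begin{proof}
We apply \eqref{eq:res} to the pair $\Lambda\subseteq\R^d$, with $h=0$. For $u\in\omega_\Lambda$ and $v\in\omega\setminus\Lambda$, we have $T:=\|x-u\|+\|u-v\|\geq L/4$. With $m\in[m_0,\beta]$ as in the definition of an insulating box,
\[|G_\Lambda(x,u)|c(u,v)\leq e^{mL/8-mT}\leq e^{-m_0T/2}.\]
Both $w(u)$ and $w(v)$ are at most $(10T)^{d+1}$. The term indexed by $(u,v)$ is hence bounded by
\[\frac{2(10T)^{3d+3}e^{-m_0T/2}}{w(u)w(v)}\leq\frac{Ce^{-m_0L/16}}{w(u)w(v)},\]
and it remains to sum over $u$ and $v$.
\end{proof}

We next recall why there are enough solutions. Let $\mu_{xy}(A):=\langle\delta_x,\one_A(H)\delta_y\rangle$, and let $\nu:=\sum_x\mu_{xx}/w(x)$, which is a measure of total mass $Z$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
|\mu_{xy}|(A)\leq\mu_{xx}(A)^{1/2}\mu_{yy}(A)^{1/2}\leq w(x)w(y)\nu(A).
\end{equation}
Thus $\mu_{xy}(\dd E)=\Psi_E(x,y)\nu(\dd E)$ for a symmetric kernel with $|\Psi_E(x,y)|\leq w(x)w(y)$. Moreover, $E\mu_{xy}(\dd E)=\sum_u\langle H\delta_x,\delta_u\rangle\mu_{uy}(\dd E)$. It follows that, for $\nu$-a.e.\ $E$, each function $\Psi_E(\cdot,y)$ is a solution at energy $E$. At least one of them is non-zero, since $\sum_x\Psi_E(x,x)/w(x)=1$ for $\nu$-a.e.\ $E$.

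From now on, let $\beta\geq\beta_0$, and assume, as we may, that $L_0\geq12$. For $z\in\Z^d$ with $L:=\|z\|\geq L_0$, the boxes $\Lambda_L(0)$ and $\Lambda_L(z)$ are disjoint. We write $\Omega_z$ for the event that Theorem~\ref{thm:twobox} associates with them.

\begin{proof}[Proof of Theorem~\ref{thm:loc}(a)]
By the Borel--Cantelli lemma, almost surely $\Omega_z$ holds for all but finitely many $z$. Fix such a configuration, with $Z<\infty$. Let $\psi$ be a solution at an energy $E\geq E_0$, normalised so that $|\psi|\leq w$, and suppose that $\psi(x_0)\neq0$. Lemma~\ref{lem:screen}, applied at $x_0$, shows that $\Lambda_L(0)$ is not $L$-insulating at $E$ when $L$ is large. Since also $E\leq1/\eta(L)$ for large $L$, the box $\Lambda_{\|z\|}(z)$ is $\|z\|$-insulating at $E$ for all but finitely many $z$. For these $z$, a second application of Lemma~\ref{lem:screen} gives
\[|\psi(x)|\leq CZ^2e^{-m_0\|z\|/16},\qquad\forall x\in\omega\cap\square_z.\]
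Thus every such solution, and in particular every eigenfunction with eigenvalue at least $E_0$, decays exponentially at rate $\gamma:=m_0/(16\sqrt d)$.

By \eqref{eq:row}, this decay implies that $\sum_x|\psi(x)|(1+\|H\delta_x\|_2)<\infty$. As $H$ is closed, $\psi$ belongs to its domain, and $E$ is an eigenvalue. Hence $\nu$-a.e.\ $E\geq E_0$ is an eigenvalue. There are only countably many of these, so $\nu$, and with it every $\mu_{xx}$, is purely atomic on $[E_0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}(b)]
Note that $Q_I(x,y)=|\mu_{xy}|(I)\leq1$. Let $x\in\omega\cap\square_0$ and $y\in\omega\cap\square_z$, where $L:=\|z\|\geq L_0$, and write $\eta=\eta(L)$. On $\Omega_z$, for $\nu$-a.e.\ $E\in[E_0,1/\eta]$, we can apply Lemma~\ref{lem:screen} either to $\Psi_E(\cdot,y)/w(y)$ at $x$, or to $\Psi_E(\cdot,x)/w(x)$ at $y$. In both cases,
\[|\Psi_E(x,y)|\leq CL^{d+1}Z^2e^{-m_0L/16}.\]
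For the remaining energies, \eqref{eq:cs}, Chebyshev's inequality and \eqref{eq:row} give $|\mu_{xy}|((1/\eta,\infty))\leq\eta\|H\delta_x\|_2\leq C\eta Z$. Consequently,
\[Q_{[E_0,\infty)}(x,y)\leq CL^{d+1}Z^3e^{-m_0L/16}+C\eta Z+\one_{\Omega_z^c}.\]
The number of points in a cell has moments of all orders, and so the Cauchy--Schwarz inequality yields
\[\EE\sum_{x\in\omega\cap\square_0}\ \sum_{y\in\omega\cap\square_z}Q_{[E_0,\infty)}(x,y)\leq C\eta(\|z\|)^{1/6}.\]
For $\|z\|<L_0$, the left-hand side is at most $2$. Multiplying by $(\sqrt d(\|z\|+1))^p$ and summing over $z$ gives a finite bound for $M_p([E_0,\infty))$ that does not depend on $\beta$.
\end{proof}

\subsection{Sharpness of the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Write $I:=[e^{-\beta r_2},e^{-\beta r_1}]$. Choose $r_1<s_1<s_2<r_2$, and then $\theta>0$ such that $3\theta<\min\{s_2-s_1,s_1-r_c,r_c\}$. We use the results of Section~\ref{sec:heat} with $r_\pm:=r_c\pm\theta$, and set
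\[t_i:=e^{\beta s_i},\qquad R_\pm:=\left\lceil e^{\beta(s_1-r_c\pm2\theta)/2}\right\rceil,\qquad A:=\left\{y\in\omega:\:R_-<\|y\|\leq R_+\right\}.\]
Fix an integer $k$ with $k(r_2-s_2)>dr_2$, and define
\[g(\lambda):=e^{-t_1\lambda}\left(1-e^{-t_2\lambda}\right)^k=\sum_{j=0}^k(-1)^j\binom kje^{-(t_1+jt_2)\lambda}.\]
As $\beta\to\infty$, we have that $R_\pm\to\infty$ and
\[R_+^{-2}t_1e^{-\beta r_-}\to0,\qquad R_-^{-2}t_1e^{-\beta r_+}\to\infty,\qquad R_+^{-2}t_2e^{-\beta r_+}\to\infty.\]
Let $\Omega:=\{\xi_0\in\square_0\}$, which has positive probability and does not depend on $\beta$. By the first limit and Lemma~\ref{lem:upper} (with $4R=R_+-1$), on $\Omega$ the sum $\sum_{\|y\|\leq R_+}p_{t_1}(\xi_0,y)$ converges to one in probability. By the other two limits and Lemma~\ref{lem:lower} (letting $\beta\to\infty$ and then $K\to\infty$), the sums
\[\sum_{\|y\|\leq R_-}p_{t_1}(\xi_0,y)\qquad\text{and}\qquad\sum_{\|y\|\leq R_+}p_{t_1+jt_2}(\xi_0,y),\quad j=1,\dots,k,\]
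converge to zero in probability. It follows that, on $\Omega$,
\begin{equation}\label{eq:mass}
\sum_{y\in A}\langle\delta_{\xi_0},g(H)\delta_y\rangle\to1\qquad\text{in probability}.
\end{equation}

Now, $0\leq g\leq1$ on $[0,\infty)$. For $\lambda<e^{-\beta r_2}$ we have $g(\lambda)\leq(t_2\lambda)^k\leq e^{-\beta k(r_2-s_2)}$, and for $\lambda>e^{-\beta r_1}$ we have $g(\lambda)\leq\exp(-e^{\beta(s_1-r_1)})$, which is smaller still when $\beta$ is large. Hence
\[\sum_{y\in A}\left|\langle\delta_{\xi_0},g(H)\delta_y\rangle\right|\leq\sum_{y\in A}Q_I(\xi_0,y)+|A|e^{-\beta k(r_2-s_2)}.\]
Since $\EE|A|\leq Ce^{\beta dr_2}$, the last term converges to zero in probability. In view of \eqref{eq:mass}, for large $\beta$ there is an event of probability at least $\PP(\Omega)/2$ on which $\xi_0\in\square_0$ and $\sum_{y\in A}Q_I(\xi_0,y)\geq1/2$. Therefore
\[M_p(I)=\EE\sum_{x\in\omega\cap\square_0}\ \sum_{y\in\omega}|x-y|^pQ_I(x,y)\geq\frac{\PP(\Omega)}{4}\left(R_--1\right)^p,\]
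and so $\liminf_{\beta\to\infty}\beta^{-1}\log M_p(I)\geq p(s_1-r_c-2\theta)/2$. We conclude by letting $\theta\downarrow0$ and then $s_1\uparrow r_2$.
\end{proof}

\appendix

\section{Propagation of smallness}

The proof of Theorem~\ref{thm:twobox} used a version of the two constants theorem, for which we include a short derivation. It rests on the Remez inequality (see \cite[Section 5.1]{BE}): if $P$ is a polynomial of degree at most $k$, $J$ is a bounded interval and $A\subseteq J$ has positive Lebesgue measure, then $\sup_J|P|\leq(4|J|/|A|)^k\sup_A|P|$.

\begin{lemma}\label{lem:small}
Let $f$ be analytic and bounded by one in the unit disc, and let $a>0$. If $|f|\leq a$ on a subset of $[0,1/64]$ of measure at least $1/128$, then $|f(0)|\leq16a^{1/2}$.
\end{lemma}
\begin{proof}
We may assume that $a\leq1$. Choose the integer $k\geq0$ with $64^{-k-1}<a\leq64^{-k}$, and let $P$ be the Taylor polynomial of $f$ of degree $k$ at zero. The Taylor coefficients of $f$ have modulus at most one, and so $|f-P|\leq64^{-k}$ on $[0,1/64]$. The Remez inequality then gives
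\[|f(0)|=|P(0)|\leq8^k\left(a+64^{-k}\right)\leq2\cdot8^{-k}\leq16a^{1/2}.\qedhere\]
\end{proof}

\end{document}
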